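\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\newtheorem{cl}{Claim}

\newcommand{\wtilpi}{\widetilde{\pi}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{A sharp bound on the shape of degree sequences that are not potentially $H$-graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphic sequence is \emph{potentially $H$-graphic} if one of its realizations contains $H$. Let $H$ have order $k$ and independence number $\alpha$. In 2013, Erbes, Ferrara, Martin and Wenger considered sequences that are degree sufficient for $H$ without being potentially $H$-graphic. They stated that every such sequence is majorized by one particular extremal sequence, once a block of its terms is leveled off and a total of at most $(6\alpha+3)k^2+\alpha^3k$ is subtracted.

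We show that this statement fails for some graphs $H$, determine exactly the graphs for which it holds, and for all of these lower the bound to $(k+1)(k-2)$. For arbitrary $H$ we prove the same bound with a family of $k-\alpha$ target sequences. In this form the result does not need degree sufficiency, and either leveling off alone or subtraction alone is enough. The bound $(k+1)(k-2)$ is best possible for every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. We write $\Delta(G)$, $\alpha(G)$ and $\overline G$ for the maximum degree, the independence number and the complement of $G$, and $\vee$ for the join. The degree and the neighborhood of $v$ in $G$ are $d_G(v)$ and $N_G(v)$. For a function $f$ on vertices and a vertex set $A$ we put $f(A)=\sum_{v\in A}f(v)$. Also, $x^+=\max\{x,0\}$.

A \emph{realization} of a nonincreasing sequence $\pi=(d_1,\dots,d_n)$ is a graph with degree sequence $\pi$, and $\pi$ is \emph{graphic} if it has one. Zero terms are allowed, exponents denote multiplicities, and $\sigma(\pi)$ is the sum of the terms. If some realization has $H$ as a subgraph, then $\pi$ is \emph{potentially $H$-graphic}. For this it is necessary that $\pi$ be \emph{degree sufficient} for $H$, meaning that $d_j\ge h_j$ for $1\le j\le k$, where $(h_1,\dots,h_k)$ is the degree sequence of $H$. One sequence \emph{majorizes} another if it is at least as large in every position.

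Erd\H{o}s \cite{Erd} proved that the degree sequence of a $K_{r+1}$-free graph is majorized by that of an $r$-partite graph. Pikhurko and Taraz \cite{PikTar} obtained an approximate version for every forbidden graph of chromatic number $r+1$. Erbes, Ferrara, Martin and Wenger \cite{EFMW} introduced the corresponding problem for sequences that are not potentially $H$-graphic, and that problem is our subject.

\subsection{The Potential Function $\sigma(H,n)$}

Erd\H{o}s, Jacobson and Lehel \cite{EJL} asked for the least even integer $\sigma(H,n)$ such that all $n$-term graphic sequences with at least this sum are potentially $H$-graphic. The constructions that answer their question asymptotically are also the targets for majorization.

From now on, $H$ is a graph of order $k$ with at least one edge, $\alpha=\alpha(H)$, and $n\ge k$. For $\alpha+1\le i\le k$, let $\nabla_i$ be the least maximum degree of an induced subgraph of $H$ of order $i$, so that $1\le\nabla_i\le i-1$. Set
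\[
\tau_i=k-i+\nabla_i-1\qquad\text{and}\qquad \wtilpi_i(H,n)=\left((n-1)^{k-i},\tau_i^{\,n-k+i}\right),
\]
except that the last term is $\tau_i-1$ when $(n-k+i)(\nabla_i-1)$ is odd. Note that $\tau_i\le k-2$. None of these sequences is potentially $H$-graphic. Let $i^*$ be the least $i$ at which $2i-\nabla_i$ attains its minimum.

\begin{thm}[Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW}]
For fixed $H$, we have $\sigma(H,n)=\sigma(\wtilpi_{i^*}(H,n))+o(n)$.
\end{thm}

Two operations are used in \cite{EFMW} to compare a sequence $\pi$ with a target $\pi'$. \emph{Leveling off} positions $a_1$ to $a_2$ replaces each of $d_{a_1},\dots,d_{a_2}$ by $d_{a_2}$. \emph{Editing} subtracts nonnegative integers from the terms. If leveling off these positions and then editing by a total of at most $b$ can produce a sequence majorized by $\pi'$, then $\pi$ is \emph{$([a_1,a_2],b)$-close} to $\pi'$. Sequences that are not degree sufficient need no editing \cite[Theorem 5]{EFMW}. The main theorem of that paper concerns the remaining sequences, with all terms assumed positive.

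\begin{stmt}[{\cite[Theorem 6]{EFMW}}]\label{st:old}
If a graphic sequence $\pi$ is degree sufficient for $H$ and is not potentially $H$-graphic, then $\pi$ is $([k-i^*+1,k],\,(6\alpha+3)k^2+\alpha^3k)$-close to $\wtilpi_{i^*}(H,n)$.
\end{stmt}

This bound can have order $k^4$. Whether it is sharp when $\alpha$ is much larger than $k^{1/2}$ was left open in \cite{EFMW}. The same authors later proved stability theorems for the potential function \cite{EFMW2}. Those apply to long sequences whose sum is nearly $\sigma(H,n)$, and they allow an error of $\epsilon n$.

\subsection{Main Results}

Statement \ref{st:old} needs a correction. In Section \ref{sec:sharp} we give a graph of order $12$ for which no bound independent of $n$ is valid. The reason is that a single target is not always enough. Our first theorem chooses the target from among the $\wtilpi_i(H,n)$ according to the number of large terms of $\pi$. Put
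\[
B_k=(k+1)(k-2).
\]
Say that $\pi=(d_1,\dots,d_n)$ is \emph{$b$-close} to $(d_1',\dots,d_n')$ if $\sum_j(d_j-d_j')^+\le b$. This allows editing only, so it implies $([a_1,a_2],b)$-closeness for all $a_1\le a_2$.

\begin{thm}\label{thm:main}
Let $\pi=(d_1,\dots,d_n)$ be a graphic sequence that is not potentially $H$-graphic, and let $t$ be the number of its terms that are at least $k-1$.
\begin{enumerate}
\item[(a)] If $t<k-\alpha$, then $\pi$ is $B_k$-close to $\wtilpi_{k-t}(H,n)$.
\item[(b)] If $t\ge k-\alpha$ and $d_k\ge k-\alpha$, then $\pi$ is $B_k$-close to $\wtilpi_{\alpha+1}(H,n)$.
\item[(c)] If $t\ge k-\alpha$ and $d_k<k-\alpha$, then $\pi$ is $([k-\alpha,k],0)$-close to $\wtilpi_{\alpha+1}(H,n)$.
\end{enumerate}
\end{thm}

Part (c) is immediate, and the content lies in (a) and (b). Together the three parts show that no sequence needs both operations.

Our second theorem decides when the single target $\wtilpi_{i^*}(H,n)$ suffices. Call $H$ \emph{tame} if, for every $r$ with $1\le r<k-\alpha$, some induced subgraph of $H$ of order $k-r$ has a degree sequence $(f_1,\dots,f_{k-r})$ with
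\begin{equation}\label{eq:tame}
f_j+r\le\max\{h_{r+j},\,\tau_{i^*}+1\}\qquad(1\le j\le k-r).
\end{equation}
For example, complete graphs and complete split graphs are tame, since they have $\tau_{i^*}=k-2$.

\begin{thm}\label{thm:single}
\leavevmode
\begin{enumerate}
\item[(a)] If $H$ is tame, then every $n$-term graphic sequence that is degree sufficient for $H$ and not potentially $H$-graphic is $([k-i^*+1,k],B_k)$-close to $\wtilpi_{i^*}(H,n)$.
\item[(b)] If $H$ is not tame, then for all large $n$ there is such a sequence, with positive terms, that is not $([k-i^*+1,k],n-k-2)$-close to $\wtilpi_{i^*}(H,n)$.
\end{enumerate}
\end{thm}

Thus, whenever Statement \ref{st:old} holds for $H$ with any bound independent of $n$, it holds with $(k+1)(k-2)$. In particular the growth with $\alpha$ is unnecessary, which answers the sharpness question of \cite{EFMW}. For every $k\ge3$, the number $B_k$ is best possible in both theorems.

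\section{Preliminaries}

We take all realizations of $\pi=(d_1,\dots,d_n)$ on the vertex set $V=\{v_1,\dots,v_n\}$, where $v_j$ has degree $d(v_j)=d_j$. We write $K=\{v_1,\dots,v_k\}$ and $O=V\setminus K$. We begin with the known results that we use.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
A nonincreasing sequence $(d_1,\dots,d_n)$ of nonnegative integers with even sum is graphic if and only if $\sum_{j\le p}d_j\le p(p-1)+\sum_{j>p}\min\{d_j,p\}$ for $1\le p\le n$.
\end{thm}

\begin{thm}[Kleitman and Wang \cite{KW}]\label{thm:KW}
For each $j$, a graphic sequence $\pi$ has a realization in which the neighbors of $v_j$ are the $d_j$ vertices of smallest index in $V\setminus\{v_j\}$.
\end{thm}

To \emph{lay off} $v_j$ is to delete it from such a realization. The degrees that remain form the \emph{residual} sequence.

\begin{thm}[Yin and Li \cite{YinLi}]\label{thm:YL}
A graphic sequence with $d_k\ge k-1$ is potentially $K_k$-graphic if either \textup{(a)} $d_j\ge2k-2-j$ for $1\le j\le k-2$, or \textup{(b)} $n\ge2k$ and $d_{2k}\ge k-2$.
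\end{thm}

\begin{lem}[Yin \cite{Yin}]\label{lem:place}
If $\pi$ is potentially $(K_c\vee\overline K_{k-c})$-graphic, then it has a realization in which each of $v_1,\dots,v_c$ is adjacent to all other vertices of $K$.
\end{lem}

\begin{thm}[Tutte \cite{Tutte}]\label{thm:Tutte}
Let $f$ be a nonnegative integer function on the vertices of a graph $\Gamma$. For disjoint vertex sets $S$ and $T$, let $q(S,T)$ count the components $Q$ of $\Gamma-S-T$ for which $f(Q)$ plus the number of edges from $Q$ to $S$ is odd. The quantity
\[
f(S)-f(T)-\sum_{v\in S}d_{\Gamma-T}(v)+q(S,T)
\]
has the parity of $f(V(\Gamma))$. It is nonpositive for all $S,T$ if and only if $\Gamma$ has a spanning subgraph with degree function $f$.
\end{thm}

We apply Tutte's theorem as follows. Let $J$ be a graph, and let $\varphi\ge d_J$ be an integer function on $V(J)$ with even sum. For disjoint $S,T\subseteq V(J)$, write $U=V(J)\setminus(S\cup T)$, $s=|S|$, $p=|S\cup U|$, and
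\[
\Phi(S,T)=\sum_{v\in S}\bigl(\varphi(v)-p+1\bigr)-\sum_{v\in T}\bigl(\varphi(v)-d_{J-S}(v)\bigr).
\]
Take $\Gamma=\overline J$ and $f=\varphi-d_J$. For $v\in S$ we have $f(v)-d_{\Gamma-T}(v)=\varphi(v)-p+1-|N_J(v)\cap T|$. For $v\in T$ we have $f(v)=\varphi(v)-d_{J-S}(v)-|N_J(v)\cap S|$. The edges of $J$ between $S$ and $T$ cancel, so the quantity in Theorem \ref{thm:Tutte} is $\Phi+q$. This proves the next lemma.

\begin{lem}\label{lem:Tutte}
The number $\Phi(S,T)+q(S,T)$ is always even. If no graph on $V(J)$ with degree function $\varphi$ contains all edges of $J$, then $\Phi(S,T)+q(S,T)\ge2$ for some $S,T$. Here $q(S,T)$ is at most the number of components of $\overline J[U]$.
\end{lem}

If $\pi$ is graphic and $S,T\subseteq V$ are disjoint, then a vertex of $S$ has at most $n-|T|-1$ neighbors outside $T$ in any realization. Hence
\begin{equation}\label{eq:EG}
\sum_{v\in S}\bigl(d(v)-(n-|T|)+1\bigr)\le d(T).
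\end{equation}

Our theorems rest on two embedding lemmas. The first treats sequences with many large terms and takes the place of the biclique lemma of \cite{EFMW}. Its proof is the longest in the paper and is given in Section \ref{sec:split}.

\begin{lem}\label{lem:split}
Let $1\le c<k$, and let $\pi$ be a graphic sequence with $d_c\ge k-1$ and $d_k\ge c$. If $\pi$ is not potentially $(K_c\vee\overline K_{k-c})$-graphic, then
\[
d_k\le k+c-3\qquad\text{and}\qquad\sum_{j\ge c}(d_j-c+1)^+\le B_k.
\]
\end{lem}

The new part is the second inequality. The first corresponds to a sufficient condition of Yin \cite{Yin2}, and our induction reproves it along the way.

The second lemma treats sequences with few large terms. The reduction that opens its proof is a variant of the ``want sequence'' of \cite{EFMW}.

\begin{lem}\label{lem:small}
Let $\pi$ be a graphic sequence, and let $r,\ell,\tau$ be integers with
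\[
0\le r<\ell\le\tau+1\le d_k\le k-2\qquad\text{and}\qquad d_{r+1}\le k-2+r.
\]
Let $J$ be a graph on $K$ such that $d_J(v_j)\le d_j$ for all $j\le k$, $d_J(v_j)=k-1$ for $j\le r$, and $d_J(v_j)\le\tau+1$ for $\ell<j\le k$. Put $\rho=\tau-r$ and $\omega=k-2-\rho$. If no realization of $\pi$ contains $J$, then for $1\le g\le\min\{\ell,\rho+1\}$,
\[
\rho+g\omega+\sum_{j>\ell}(d_j-\tau)^+\le B_k.
\]
\end{lem}

\begin{proof}
Note that $\rho\ge0$ and $\omega\ge1$. Let $A=\{v_1,\dots,v_r\}$. In a fixed realization of $\pi$, each $v_j\in A$ has at least $d_j-k+1$ edges to $O$. Select exactly that many, and let $G_0$ be the graph on $V$ formed by the selected edges and the edges of $J$ that meet $A$. Each $v_j\in A$ has degree $d_j$ in $G_0$.

On $V\setminus A$, put $\varphi=d-d_{G_0}$, and let $F$ be $J-A$ with the vertices of $O$ added as isolated vertices. Then $\varphi$ has even sum, and
\[
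d_F(v)\le\varphi(v)\le k-2,\qquad \varphi(v)\ge d(v)-r.
\]
A graph with degree function $\varphi$ containing $F$ would combine with $G_0$ to give a realization of $\pi$ containing $J$. So Lemma \ref{lem:Tutte}, applied to $F$ and $\varphi$, gives $S$ and $T$ with $\Phi+q\ge2$. For $v\in T$ let $e(v)=\varphi(v)-d_{F-S}(v)\ge0$. Then
\begin{equation}\label{eq:eT}
e(T)\le s(k-1-p)+q-2.
\end{equation}
If $q\ge2$, then $U\subseteq K$, because a vertex of $O$ is adjacent in $\overline F$ to every other vertex.

Let $L=\{v_j:j>\ell\}$ and $X=\sum_{v\in L}(\varphi(v)-\rho)^+$. Since $d(v)-\tau\le\varphi(v)-\rho$, it suffices to prove that $X+g\omega\le B_k-\rho$. Every vertex contributes at most $\omega$ to $X$. A vertex $v\in T\cap O$ contributes at most $e(v)$. A vertex $v\in T\cap K\cap L$ has $d_F(v)\le\rho+1$, so it contributes at most $e(v)+1$.

\case{Case 1:} $p\le k-1$.

We have $|T\cap K\cap L|+q\le k$. Indeed, if $q\le1$ this follows from $\ell\ge1$, and if $q\ge2$ it follows from $q\le|U|$ and $U\subseteq K$. By \eqref{eq:eT} and $s\le p$,
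\[
X\le p\omega+p(k-1-p)+k-2\le\tfrac14(2k-3-\rho)^2+k-2.
\]
Adding $g\omega\le(\rho+1)(k-2-\rho)$ gives
\[
X+g\omega\le B_k+\tfrac14-\tfrac32\rho-\tfrac34\rho^2.
\]
The left side is an integer, so it is at most $B_k-\rho$.

\case{Case 2:} $p\ge k$.

Now \eqref{eq:eT} gives $s+e(T)\le q-2$. Thus $q\ge2$ and $U\subseteq K$. If $U$ contains a vertex of $L$, that vertex has an $F$-neighbor in each other component of $\overline F[U]$, so $q-1\le\rho+1$. Otherwise $q\le|U|\le\ell-r\le\rho+1$. In both cases $s+e(T)\le\rho$. As $O\subseteq S\cup T$ and $g\le\ell$,
\[
X+g\omega\le(k-\ell)\omega+s\omega+e(T)+\ell\omega\le(k+\rho)(k-2-\rho)\le B_k-\rho.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

We first show that $B_k$ cannot be lowered. Let $H=K_k$ with $k\ge3$, and let
\[
\pi=\left((2k-4)^{2k-1}\right).
\]
This is the regular sequence underlying the example in \cite[Section 3]{EFMW}, and it is degree sufficient for $K_k$. Its realizations are the complements of the $2$-regular graphs on $2k-1$ vertices. Such a $2$-regular graph has no independent set of size $k$, so $\pi$ is not potentially $K_k$-graphic. Every $\wtilpi_i(K_k,2k-1)$ is at most $k-2$ in the $k+1$ positions $k-1,\dots,2k-1$, and leveling off does not change $\pi$. Hence the editing is at least $(k+1)(k-2)$, whichever target is used. Appending zeros gives examples of every greater length.

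Quadratic editing is also needed when $\alpha$ is large. Let $H=K_c\vee\overline K_\alpha$ with $c=k-\alpha\ge3$, and let $\pi=((k+c-4)^{k+c-1})$. Again $\pi$ is degree sufficient and its realizations have $2$-regular complements. In a copy of $H$, the $c$ clique vertices would send $2c$ edges of the complement to the $c-1$ vertices outside the copy, which is impossible. Each of the last $k$ terms of $\pi$ exceeds the corresponding term of every target by at least $c-2$. So the editing is at least $k(k-\alpha-2)$.

Next, editing cannot replace leveling off in Theorem \ref{thm:main}(c), even for degree sufficient sequences. The example is in the spirit of the double stars used in \cite{EFMW2}. Let $H=C_6$, $M\ge4$ and $n=2M+3$, and let $\pi=(n-1,(M+1)^2,2^{2M})$ be the degree sequence of $K_1\vee2K_{1,M}$. Deleting $v_1$ from a realization leaves only two vertices of degree at least $2$, and hence no path on five vertices. So $\pi$ is not potentially $C_6$-graphic. Its third term is $(n-1)/2$, while the third term of every $\wtilpi_i(C_6,n)$ is at most $4$.

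Finally, here is the counterexample to Statement \ref{st:old}. Let $H$ be the complement of the disjoint union $C_3\cup C_4\cup C_5$. It is $9$-regular, with $k=12$ and $\alpha=3$. The vertices of the $C_4$ show that $\nabla_4=1$, those of the $C_5$ show that $\nabla_5\le2$, and the ends of three disjoint edges of $\overline H$ show that $\nabla_6\le4$. For $i\ge7$ we have $2i-\nabla_i\ge i+1\ge8$. Thus $i^*=4$ is the only minimizer of $2i-\nabla_i$, and
\[
\wtilpi_{i^*}(H,n)=\left((n-1)^8,8^{n-8}\right).
\]
For $n\ge12$, the sequence $\pi=(n-1,9^{n-1})$ is graphic and degree sufficient for $H$. Deleting $v_1$ from a realization leaves an $8$-regular graph, whereas deleting any vertex from $H$ leaves a vertex of degree $9$. So $\pi$ is not potentially $H$-graphic. Leveling off positions $9$ to $12$ has no effect, and the editing required is $n-8$.

The step that fails in \cite{EFMW} is in Case 4a of the proof of Theorem 11. There the sequence left after deleting $t$ vertices is said to be degree sufficient for an induced subgraph of $H$ of order $k-t$. In our example $t=1$, and it is not.

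\section{Proofs of Theorems \ref{thm:main} and \ref{thm:single}}

In both proofs $c=k-\alpha$, and $t$ is the number of terms of $\pi$ that are at least $k-1$. Dividing the argument according to $t$ follows \cite{FLMW} and \cite{EFMW}. If $F$ is an induced subgraph of $H$ of order $k-r$, then $H\subseteq K_r\vee F$. In particular, $H\subseteq K_c\vee\overline K_\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last term of $\wtilpi_i(H,n)$ is lowered for parity only when $\nabla_i\ge2$. Therefore $\wtilpi_{\alpha+1}(H,n)$ majorizes $((n-1)^{c-1},(c-1)^{n-c+1})$. This gives (c) at once, and it gives (b) by Lemma \ref{lem:split}.

For (a), put $i=k-t$, $\tau=\tau_i$, $\rho=\tau-t=\nabla_i-1$ and $\omega=k-2-\rho$. The parity correction costs at most $\rho$, so the editing required is at most
\[
E=\rho+\sum_{j>t}(d_j-\tau)^+.
\]
Since $d_{t+1}\le k-2$, each summand is at most $\omega$. If $d_k\le\tau$, then $E\le\rho+(k-1)\omega\le(k-1)(k-2)\le B_k$.

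Suppose that $d_k\ge\tau+1$. Let $F$ be an induced subgraph of $H$ of order $i$ with $\Delta(F)=\nabla_i$. Place $J=K_t\vee F$ on $K$, with $K_t$ on $v_1,\dots,v_t$. The other vertices have degree at most $t+\nabla_i=\tau+1$ in $J$. No realization of $\pi$ contains $J$, so Lemma \ref{lem:small} with $r=t$, $\ell=t+1$ and $g=1$ gives $E\le B_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Put $\tau=\tau_{i^*}$, $g=i^*-\alpha$ and $\theta=\tau-c+1=\nabla_{i^*}-g$. Then $1\le g\le c$. From $2i^*-\nabla_{i^*}\le2(\alpha+1)-\nabla_{\alpha+1}\le2\alpha+1$ we get $\nabla_{i^*}\ge2g-1$, that is,
\[
\theta\ge g-1\ge0.
\]

(a) If $\theta=0$, then $g=\nabla_{i^*}=1$ and there is no parity correction. So the correction costs at most $\theta$. After leveling off, the editing required is therefore at most
\[
E=\theta+i^*(d_k-\tau)^++\sum_{j>k}(d_j-\tau)^+.
\]
If $d_k\le\tau$, then $E=\theta\le k-2\le B_k$. Assume that $u=d_k-\tau\ge1$.

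\case{Case 1:} $t<c$.

Let $F$ satisfy \eqref{eq:tame} with $r=t$, taking $F=H$ if $t=0$. Place $J=K_t\vee F$ on $K$, with $K_t$ first and then the vertices of $F$ in nonincreasing order of degree. For $t<j\le k$, degree sufficiency gives
\[
d_J(v_j)\le\max\{h_j,\tau+1\}\le d_j.
\]
The $\alpha$ vertices of a maximum independent set of $H$ have degree at most $c$, so $h_j\le c\le\tau+1$ for $j>c$. Hence Lemma \ref{lem:small} applies with $r=t$ and $\ell=c$. Here $\rho=\tau-t\ge\theta$, so $g\le\min\{\ell,\rho+1\}$. Also $u\le k-2-\tau\le\omega$. As $i^*=g+\alpha$, we obtain
\[
E\le\rho+g\omega+\sum_{j>c}(d_j-\tau)^+\le B_k.
\]

\case{Case 2:} $t\ge c$.

We have $d_k\ge\tau+1\ge c$. By Lemma \ref{lem:split}, the sum $X=\sum_{j\ge c}(d_j-c+1)^+$ is at most $B_k$, and $u+\theta=d_k-c+1\le k-2$. Let $N$ be the number of $j\ge c$ with $d_j>\tau$. Then
\[
E=\theta+(g-1)u+\sum_{j\ge c}\bigl(\min\{d_j,d_k\}-\tau\bigr)^+\le\theta(u+1)+\min\{X-\theta N,\;Nu\}.
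\]
If $N\ge u+1$, then $E\le X\le B_k$. Otherwise $E\le\theta(u+1)+u^2\le(u+\theta)^2\le B_k$.

\medskip
(b) Choose $r$ with $1\le r<c$ for which no induced subgraph satisfies \eqref{eq:tame}. Put $h_j'=\max\{h_j,\tau+1\}$, and let
\[
\pi'=\left(h_{r+1}'-r,\dots,h_k'-r,(\tau+1-r)^{n-k}\right),
\]
with the last term lowered by $1$ if the sum is odd. The terms of $\pi'$ are at most $k-1$. All but possibly the last are positive, because $\tau+1\ge c>r$. By Theorem \ref{thm:EG}, $\pi'$ is graphic for large $n$. Let $\pi$ be the degree sequence of the join of $K_r$ with a realization of $\pi'$. It has positive terms and is degree sufficient for $H$.

Deleting $v_1,\dots,v_r$ from any realization of $\pi$ leaves a realization of $\pi'$. If the former contained $H$, the latter would contain an induced subgraph of $H$ of order $k-r$, and that subgraph would satisfy \eqref{eq:tame}. So $\pi$ is not potentially $H$-graphic. Its terms in positions $k+1,\dots,n-1$ equal $\tau+1$ and are not affected by leveling off. The editing required is thus at least $n-k-1$.
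\end{proof}

\subsection{Proof of Lemma \ref{lem:split}}\label{sec:split}
\leavevmode

\case{Idea of the proof:}
We use induction on $k$. If $v_1$ or $v_k$ can be laid off without disturbing the order of the leading terms, the induction hypothesis gives the result. Otherwise $\pi$ has two runs of equal terms. These runs restrict the pair $(S,T)$ supplied by Tutte's theorem so strongly that the sum can be estimated directly.

\case{Terms and definitions:}
Put $\alpha=k-c$, $C=\{v_1,\dots,v_c\}$ and $I=K\setminus C$. Let $J$ be the graph on $V$ whose edges are the pairs in $K$ that meet $C$. Write
\[
\delta=d_k,\qquad x=\delta-c+1\ge1,\qquad a=d_c-k+1\ge0,\qquad X=\sum_{j\ge c}(d_j-c+1)^+.
\]
We must show that $x\le k-2$ and $X\le B_k$.

\case{Reductions:}
If $c=1$, every realization contains $K_{1,k-1}$, and there is nothing to prove. Suppose that $c\ge2$ and $\alpha=1$, so that $\pi$ is not potentially $K_k$-graphic. Theorem \ref{thm:YL} gives $d_{k-1}\le2k-4$, and $d_j\le k-3$ for all $j\ge2k$. Thus $x\le k-2$, and $X$ has at most $k+1$ nonzero summands, each at most $k-2$. From now on $c\ge2$ and $\alpha\ge2$, and the lemma is assumed for $k-1$.

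\begin{cl}\label{cl:flat1}
We may assume that $n\ge d_1+2$ and $d_{d_1+2}=\delta$.
\end{cl}

\begin{proof}
Suppose not, and lay off $v_1$. Its neighbors include $v_2,\dots,v_k$. These have residual degree at least $\delta-1$, and all later vertices have residual degree at most $\delta-1$. So $v_2,\dots,v_k$ may be listed first in the residual sequence, which satisfies the degree hypotheses of the lemma for $(k-1,c-1)$.

The residual sequence is not potentially $(K_{c-1}\vee\overline K_\alpha)$-graphic. Otherwise Lemma \ref{lem:place} would put this graph on $v_2,\dots,v_k$, and restoring $v_1$ would give $K_c\vee\overline K_\alpha$. Each degree has dropped by at most $1$, and $c$ has dropped by $1$. Induction therefore gives $x\le k-3$ and $X\le B_{k-1}\le B_k$.
\end{proof}

\begin{cl}\label{cl:flat2}
We may assume that $d_c=d_{\min\{\delta+1,k\}}$.
\end{cl}

\begin{proof}
Suppose not, and lay off $v_k$. Its neighbors include $C$. Every vertex outside $C$ has residual degree at most $d_c-1$, so $v_1,\dots,v_c$ may be listed first. The vertices $v_1,\dots,v_{k-1}$ have residual degree at least $\delta-1$. They also have residual degree at least $c$: if $\delta=c$, only the degrees in $C$ drop, and $d_c-1\ge k-2\ge c$. So the residual sequence satisfies the degree hypotheses for $(k-1,c)$.

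It is not potentially $(K_c\vee\overline K_{\alpha-1})$-graphic, since Lemma \ref{lem:place} would put the clique on $C$ and we could restore $v_k$. Induction gives $\delta-1\le k+c-4$, that is, $x\le k-2$. Laying off $v_k$ removes the summand $x$ from $X$. It also lowers the degrees of exactly $x$ vertices of index at least $c$, each by $1$. Hence $X\le B_{k-1}+2(k-2)<B_k$.
\end{proof}

\case{Choosing the pair $(S,T)$:}
We apply Lemma \ref{lem:Tutte} to $J$ with $\varphi=d$. For any pair $(S,T)$, write $s_O=|S\cap O|$. For $v\in U$, the definition of $\Phi$ gives
\begin{align}
\Phi(S,T\cup\{v\})-\Phi(S,T)&=s-d(v)+d_{J-S}(v),\label{eq:moveT}\\
\Phi(S\cup\{v\},T)-\Phi(S,T)&=d(v)-p+1-|N_J(v)\cap T|.\label{eq:moveS}
\end{align}

\begin{cl}
Some pair has $\Phi(S,T)\ge1$.
\end{cl}

\begin{proof}
Among the pairs with $\Phi+q\ge2$, take one with $U$ smallest. It suffices to show that $q\le1$. If $q\ge2$, then $\overline J[U]$ is disconnected, so $U\subseteq K$ and $U$ contains a vertex $v\in C$. Here $p+|T\cap K|=k+s_O$. Thus the right sides of \eqref{eq:moveT} and \eqref{eq:moveS} are $s_O+k-1-d(v)$ and its negative, and we can move $v$ to $S$ or to $T$ without decreasing $\Phi$. Since $v$ is isolated in $\overline J[U]$, the move decreases $q$ by at most $1$. As $\Phi+q$ is even, it remains at least $2$. This contradicts the choice of the pair.
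\end{proof}

Now fix a pair that maximizes $\Phi$ and, subject to this, has $U$ largest. Then $\Phi\ge1$. By \eqref{eq:moveT} and \eqref{eq:moveS},
\begin{align}
&\text{a vertex $v\notin S$ lies in $T$ if and only if } d(v)-d_{J-S}(v)<s,\label{eq:T}\\
&\text{a vertex $v\notin T$ lies in $S$ if and only if } d(v)-|N_J(v)\cap T|\ge p.\label{eq:S}
\end{align}
In particular, $O\setminus T$ consists of the vertices of $O$ of degree at least $s$. Let $m=|O\setminus T|$, so that $p+|T\cap K|=k+m$.

\begin{cl}\label{cl:basic}
We have $s\le\delta$, $k+m\ge d_1+2$, $m\ge a+1$ and $S\cap C=\emptyset$.
\end{cl}

\begin{proof}
Suppose that $s>\delta$. Then $O\subseteq T$, so $S\subseteq K$ and $m=0$. A vertex $v\in C\setminus S$ has $d(v)-d_{J-S}(v)=d(v)-k+1+s\ge s$, so it lies in $U$. By \eqref{eq:moveS}, moving it to $S$ changes $\Phi$ by $d(v)-k+1\ge0$, an amount that does not depend on $S$. Hence $\Phi(S\cup C,T)\ge1$. Since $J-C$ has no edges, this contradicts \eqref{eq:EG}.

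So $s\le\delta$. By Claim \ref{cl:flat1}, the vertices $v_{k+1},\dots,v_{d_1+2}$ lie in $O\setminus T$. This gives $k+m\ge d_1+2$, and hence $m\ge a+1$. By \eqref{eq:S}, a vertex of $S\cap C$ would have degree at least $p+|T\cap K|=k+m>d_1$.
\end{proof}

Put $y=|T\cap I|$ and
\[
w(v)=d(v)-k+1+y,\qquad Y=\sum_{v\in T\cap I}(d(v)-c),\qquad P=sm+d(T\cap O)=\sum_{v\in O}\min\{s,d(v)\}.
\]
By \eqref{eq:T}, a vertex $v\in C$ lies in $T$ exactly when $s_O+k-1-d(v)>0$. Substituting $p=k+m-y-|T\cap C|$ in the definition of $\Phi$, we get
\begin{equation}\label{eq:Phi}
1\le\Phi=w(S)-P-Y+\sum_{v\in C}\bigl(s_O+k-1-d(v)\bigr)^+.
\end{equation}
Note that $w(v_j)\le a+y$ for $j\ge c$, and $w(v_j)\ge a+y$ for $j\le c$.

\case{Estimating $x$ and $X$:}
There are three cases.

\case{Case 1:} $s_O=0$.

Here $S\subseteq I$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:c1}
sm+y(\delta-c)\le P+Y<w(S)\le s(a+y).
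\end{equation}
In particular $s\ge1$. With $\gamma=s+c-\delta$, it follows that $m<a+y\gamma/s$. As $m>a$, we have $\gamma\ge1$. Also $\gamma\le s$ because $\delta\ge c$, and $\gamma\le c$ because $s\le\delta$. Thus
\[
x=s+1-\gamma\le s\le\alpha-y\le k-2.
\]

Let $U^+=\{v\in I\cap U:w(v)>0\}$ and $Z=w(U^+)$. Apply \eqref{eq:EG} to the sets $C\cup S\cup U^+$ and $(T\cap I)\cup O$. The second set omits exactly $k-y$ vertices, so
\[
c(a+y)+w(S)+Z\le Y+cy+d(O).
\]
Together with \eqref{eq:c1}, this gives
\[
ca+Z<d(O)-P\le m(\delta-s)=m(c-\gamma)\le(c-\gamma)a+(c-1)y\gamma/s.
\]
Hence $\gamma a+Z<(c-1)y\gamma/s$. Multiplying by $s/\gamma\ge1$ yields
\begin{equation}\label{eq:aZ}
sa+Z<(c-1)y.
\end{equation}

Since $x\le s$, the vertices of $O$ contribute at most $P$ to $X$. The vertices of $T\cap I$ contribute $Y+y$. Each of the $\alpha-y+1$ vertices $v$ of $\{v_c\}\cup(I\setminus T)$ contributes $w(v)+\alpha-y$, and their values $w(v)$ sum to at most $(s+1)(a+y)+Z$. By \eqref{eq:c1}, \eqref{eq:aZ} and $1\le s\le\alpha-y$,
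\begin{align*}
X&<(2s+1)a+Z+2(s+1)y+(\alpha-y+1)(\alpha-y)\\
&\le3(c-1)y+(\alpha-y+1)(\alpha+y)\\
&=B_k-2(\alpha-y-1)(c-1)-(y^2-cy+c^2+c-4).
\end{align*}
As $\alpha-y\ge1$, $c\ge2$ and $y^2-cy+c^2\ge\frac34c^2\ge3$, we conclude that $X<B_k$.

\case{Case 2:} $s_O>0$ and $\delta\le k-2$.

Clearly $x\le k-2$. Applying \eqref{eq:S} to a vertex of $S\cap O$ shows that $p\le\delta$. Suppose that $a\ge c-1$. By Claim \ref{cl:flat2}, the vertices $v_{c+1},\dots,v_{\delta+1}$ of $I$ have degree $d_c$. Since $d_c-c\ge k-2\ge s$, none of them lies in $T$, by \eqref{eq:T}. Then
\[
p\ge(\delta+1-c)+m\ge\delta+2-c+a>\delta,
\]
a contradiction.

So $a\le c-2$, that is, $d_c-c+1\le k-2$. Lemma \ref{lem:small} now applies to $J[K]$ with $r=\tau=c-1$, $\ell=c$ and $g=1$. Here $\rho=0$ and $\omega=k-2$, so
\[
X\le\omega+\sum_{j>c}(d_j-c+1)^+\le B_k.
\]

\case{Case 3:} $s_O>0$ and $\delta\ge k-1$.

By Claim \ref{cl:flat2}, the vertices $v_c,\dots,v_k$ all have degree $\delta$, and $x=\alpha+a$. Suppose that $S$ meets $I$. Then \eqref{eq:S} gives
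\[
\delta\ge p+|T\cap C|\ge s+c,
\]
so $y=0$ by \eqref{eq:T}. But then $\delta\ge p+|T\cap C|=k+m$, contrary to Claim \ref{cl:basic}. Hence $S\subseteq O$ and $s=s_O$. Put
\[
z=m-s\ge0,\qquad\lambda=s-a,\qquad\xi=s-c,\qquad W=sz+d(T\cap O).
\]
Since $\delta-c=\alpha+a-1$, condition \eqref{eq:T} shows that $y=\alpha$ if $\lambda\ge\alpha$, and $y=0$ otherwise. If $\lambda\le0$, then \eqref{eq:Phi} gives $\Phi\le s(a-m)<0$. So $1\le\lambda\le s$.

In \eqref{eq:Phi} we have $w(S)\le s(a+y)$, $P=s^2+W$ and $Y=y(\alpha+a-1)$. Each vertex of $C\cap T$ contributes at most $\lambda$ to the last sum, and each vertex of $C\setminus T$ contributes $0$. Therefore
\begin{equation}\label{eq:R}
\Phi+W\le R,\qquad\text{where } R=y(\lambda-\alpha+1)-\xi\lambda,
\end{equation}
and the inequality is strict unless $C\subseteq T$.

\case{Case 3a:} $y=0$.

By \eqref{eq:R}, $sz<(c-s)\lambda$. As $1\le\lambda\le s$, it follows that $z<c-s$, so $s\le m\le c-1$. Thus $x=\alpha+a\le\alpha+m-1\le k-2$. The vertices of $T\cap O$ have degree less than $s$ and contribute nothing to $X$. Hence $X\le(\alpha+1+m)x\le k(k-2)\le B_k$.

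\case{Case 3b:} $y=\alpha$.

Now $s\ge\lambda\ge\alpha\ge2$. We claim that $R\ge2$. This follows from \eqref{eq:R} if $z\ge1$ or $C\not\subseteq T$. Otherwise $U=\emptyset$, so $q=0$ and $\Phi$ is even, and again $R\ge\Phi\ge2$.

Let $\eta=\lambda-2\xi-2$. Since $\alpha(\lambda-\alpha+1)\le(\lambda+1)^2/4$,
\begin{equation}\label{eq:Rbound}
R\le\frac{10-(\lambda-3)^2}{4}+\frac{\eta\lambda}{2}.
\end{equation}
If $\eta\le-1$, the right side is at most $(5-(\lambda-2)^2)/4<2$. So $\eta\ge0$. We have
\[
x=\alpha+s-\lambda=k-2-\xi-\eta=k-\frac{\lambda+2+\eta}{2},
\]
which shows that $x\le s$ and $x\le k-2$.

The $k+1+\xi$ vertices of $\{v_c\}\cup I\cup S$ contribute to $X$ a total of at most
\[
(k+1+\xi)x=B_k-\xi(\xi+3)-\eta(k+1+\xi).
\]
The vertices of $O\setminus S$ contribute at most $zx+d(T\cap O)\le W$, and $W\le R-1$ by \eqref{eq:R}.

Suppose that $\eta=0$. Then $\xi=(\lambda-2)/2\ge0$, and \eqref{eq:Rbound} gives $R=2$, so $W\le1$. As $s\ge2$, we have $z=0$. As $c\ge2$, the vertices of $T\cap O$, which have degree at most $1$, contribute nothing. Hence $X\le B_k-\xi(\xi+3)\le B_k$.

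Suppose instead that $\eta\ge1$. We have $k+1+\xi=x+\lambda+1\ge\lambda+2$, and $-\xi(\xi+3)\le2$ for every integer $\xi$. By \eqref{eq:Rbound},
\[
X\le B_k+2-\eta(\lambda+2)+\frac52+\frac{\eta\lambda}{2}-1=B_k+\frac72-\eta\left(\frac\lambda2+2\right)\le B_k+\frac12.
\]
Since $X$ is an integer, $X\le B_k$. This completes the proof of Lemma \ref{lem:split}.\qed

\begin{thebibliography}{99}

\bibitem{EFMW} C. Erbes, M. Ferrara, R. R. Martin and P. Wenger, On the approximate shape of degree sequences that are not potentially $H$-graphic, arXiv:1303.5622 (2013).

\bibitem{EFMW2} C. Erbes, M. Ferrara, R. R. Martin and P. Wenger, Stability of the potential function, \textit{SIAM J. Discrete Math.} \textbf{32} (2018); arXiv:1810.07794.

\bibitem{Erd} P. Erd\H{o}s, On the graph theorem of Tur\'an (Hungarian), \textit{Mat. Lapok} \textbf{21} (1970), 249--251.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, Graphs with prescribed degrees of vertices (Hungarian), \textit{Mat. Lapok} \textbf{11} (1960), 264--274.

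\bibitem{EJL} P. Erd\H{o}s, M. S. Jacobson and J. Lehel, Graphs realizing the same degree sequence and their respective clique numbers, in: \textit{Graph Theory, Combinatorics and Applications}, Vol. 1, 1991, 439--449.

\bibitem{FLMW} M. Ferrara, T. LeSaulnier, C. Moffatt and P. Wenger, On the sum necessary to ensure that a degree sequence is potentially $H$-graphic, \textit{Combinatorica} \textbf{36} (2016), 687--702.

\bibitem{KW} D. Kleitman and D. Wang, Algorithms for constructing graphs and digraphs with given valences and factors, \textit{Discrete Math.} \textbf{6} (1973), 79--88.

\bibitem{PikTar} O. Pikhurko and A. Taraz, Degree sequences of $F$-free graphs, \textit{Electron. J. Combin.} \textbf{12} (2005), R69.

\bibitem{Tutte} W. T. Tutte, The factors of graphs, \textit{Canad. J. Math.} \textbf{4} (1952), 314--328.

\bibitem{Yin} J.-H. Yin, A Rao-type characterization for a sequence to have a realization containing a split graph, \textit{Discrete Math.} \textbf{311} (2011), 2485--2489.

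\bibitem{Yin2} J.-H. Yin, A Havel--Hakimi type procedure and a sufficient condition for a sequence to be potentially $S_{r,s}$-graphic, \textit{Czechoslovak Math. J.} \textbf{62} (2012), 863--867.

\bibitem{YinLi} J.-H. Yin and J.-S. Li, Two sufficient conditions for a graphic sequence to have a realization with prescribed clique size, \textit{Discrete Math.} \textbf{301} (2005), 218--227.

\end{thebibliography}

\end{document}
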